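# Rigidity of the Pairwise Interaction Symmetric Lattice and Existence of Its Traveling Discrete Breathers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Doi and Yoshimura constructed a ring of $N$ particles, with $N$ a multiple of 4, whose quartic pairwise potential is invariant under a continuous extension of the lattice shift. We determine all lattices with pairwise interactions that have a continuous symmetry of this or any other kind arising from a first integral linear in the momenta, apart from the total momentum. The masses, the on-site potentials and the $C^2$ pair potentials are arbitrary and may vary from site to site. We assume only that the pairs whose potential is not a polynomial of degree at most three form a connected graph. For every $N\ge3$, such a symmetry exists exactly when the lattice is the inverse-square quartic ring, up to renumbering, a shift of the origin and explicit terms of degree at most two. An analogous theorem holds for infinite quartic lattices. In particular, there is no finite-range or higher-dimensional counterpart. We also prove that the infinite symmetric lattice has exact, finite-energy traveling discrete breathers of every velocity.

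## 1. Introduction

Nonlinear lattices can carry energy in the form of localized oscillations, called *discrete breathers* (DBs) [1, 2]. Since a lattice is invariant only under discrete translations, a moving DB usually has a fluctuating velocity, and it either develops an extended tail or slows down.

Doi and Yoshimura related these effects to the absence of a continuous symmetry of the potential. They introduced the *pairwise interaction symmetric lattice* (PISL), which has such a symmetry, and found tail-free traveling DBs in it numerically [3]. In [4] they considered translation-invariant rings of $N$ equal masses with quartic pair interactions, where $N$ is a multiple of 4. They proved that one prescribed symmetry holds exactly when the coupling of the particles $i$ and $j$ is proportional to $1/\sin^2(\pi(i-j)/N)$.

The same symmetry has since been used in the study of heat transport. Yoshimura, Doi and Kitamura showed that the infinite chain with couplings $1/r^2$, written in staggered coordinates, has no umklapp processes [5]. Ono, Doi and Nakatani added cubic terms to that model [6, 7]. In all these works the symmetry, the geometry and the degree of the potential are fixed in advance. This leaves open whether other symmetries, higher-order potentials, unequal masses or higher dimensions give further examples.

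In the present paper we show that they do not. We treat the generator of the symmetry as an unknown and assume no spatial arrangement of the particles. The ring geometry, the equality of the masses, the quartic degree and the inverse-square law all follow from the existence of the symmetry. The method also gives a short proof of the theorem of [4] for every $N\ge3$. We then prove that the infinite PISL has localized traveling DBs.

Several ingredients have precedents. The three-particle equation of section 7 resembles Calogero's functional equation for Lax pairs [8]. The cotangent matrix is studied in [9], and the group generated by the discrete Hilbert transform in [10]. The appendix adapts Stieltjes' argument for electrostatic equilibria [11]. Constrained variational methods were used for lattice solitary waves in [12] and for stationary DBs in [13]. Bernier and Faou constructed traveling waves of a modified discrete Schrödinger equation with a continuous translation symmetry [14].

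Section 2 defines symmetric lattices, and section 3 states the results. Traveling DBs are constructed in section 4. Section 5 lists classes of lattices that cannot be symmetric. Section 6 reduces the symmetry condition to algebraic equations, which are solved in sections 7 and 8. The proofs are completed in section 9.

## 2. Definition of symmetric lattice

Consider the Hamiltonian
$$
H=\sum_{i\in\Lambda}\frac{p_i^2}{2m_i}+\Phi(q),\qquad q_i,p_i\in\mathbb R,\quad m_i>0, \tag{1}
$$
where the index set $\Lambda$ has $N\ge3$ elements. We allow $\Lambda$ to be countably infinite and then write $N=\infty$. In that case $m_i=1$, all vectors belong to $\ell^2(\Lambda)$, and all matrices are bounded operators on $\ell^2(\Lambda)$.

**Definition 1.** The lattice (1) is *symmetric* if there are a real matrix $A\neq0$ with
$$
m_iA_{ij}=-m_jA_{ji} \tag{2}
$$
and a vector $\eta$ such that $X(q)=Aq+\eta$ satisfies
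$$
X(q)\cdot\nabla\Phi(q)=0\quad\text{for all }q. \tag{3}
$$

For finite $N$, this covers all first integrals of the form $X(q)\cdot p$ with smooth $X$. Indeed, the terms of $\{X\cdot p,H\}=0$ that are quadratic in $p$ give Killing's equations $m_i\partial_jX_i+m_j\partial_iX_j=0$. Their solutions are the affine fields satisfying (2), and the remaining term gives (3).

The basic examples of $A$ are the matrices with zero diagonal and
$$
(A_N)_{ij}=\cot\frac{\pi(i-j)}N\quad(1\le i,j\le N),\qquad (A_\infty)_{ij}=\frac1{i-j}\quad(i,j\in\mathbb Z). \tag{4}
$$
The matrix $A_N$ annihilates $\mathbf 1=(1,\dots,1)^T$. For $1\le k\le N-1$ it multiplies the mode $\exp(2\pi\mathrm ikn/N)$ by $-\mathrm i(N-2k)$, by the classical formula
$$
\sum_{r=1}^{N-1}\cot\frac{\pi r}N\,\sin\frac{2\pi kr}N=N-2k.
$$
Hence, for even $N$, the map $\mathcal T_\lambda$ of [4] is the restriction of $\exp(\lambda A_N/2)$ to $\sum_nq_n=0$. For the model of [4], the symmetry required there is the case $A=A_N$, $\eta=0$ of Definition 1.

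The discrete Hilbert transform $A_\infty$ multiplies the mode $(-1)^n\exp(\mathrm ikn)$, $|k|<\pi$, by $\mathrm ik$. It is therefore bounded, and (cf. [10])
$$
(e^{rA_\infty}q)_n=(-1)^rq_{n+r},\qquad r\in\mathbb Z. \tag{5}
$$

## 3. Model and main results

For finite $N$ we consider the general pairwise potential
$$
\Phi(q)=\sum_iV_i(q_i)+\sum_{i<j}V_{ij}(q_i-q_j),\qquad V_i,V_{ij}\in C^2(\mathbb R). \tag{6}
$$
Its *interaction graph* $\Gamma$ has an edge $ij$ when $V_{ij}$ is not a polynomial of degree at most three. If $V_{ij}$ is bounded below, this just means that the bond is anharmonic.

We assume that $\Gamma$ is connected. Some assumption of this kind is needed, since harmonic lattices can have many symmetries. Under it, the case $A=0$ excluded in Definition 1 gives only the total momentum, because applying $\partial_i\partial_j$ to (3) then yields $\eta_i=\eta_j$ on every edge.

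For $3\le N\le\infty$ define
$$
W_N(q)=\frac14\sum_{i<j}w_{ij}(q_i-q_j)^4,\qquad
w_{ij}=\begin{cases}\sin^{-2}\bigl(\pi(i-j)/N\bigr),&N<\infty,\\ (i-j)^{-2},&N=\infty.\end{cases} \tag{7}
$$
The quartic potential of [4] is $b_1\sin^2(\pi/N)\,W_N$.

**Proposition 2.** *For every $3\le N\le\infty$, the function $W_N$ is invariant under $\exp(\lambda A_N)$, $\lambda\in\mathbb R$.*

For multiples of 4 this is due to [4], and for $N=\infty$ it is equivalent to the absence of umklapp processes shown in [5]. Our main task is the converse. Consider a quartic form
$$
W(q)=\frac14\sum_{i<j}b_{ij}(q_i-q_j)^4+\frac14\sum_ih_iq_i^4, \tag{8}
$$
where the first sum runs over unordered pairs and $b_{ij}=b_{ji}$ may have either sign. The edges of $\Gamma$ are the pairs with $b_{ij}\ne0$. If $N=\infty$, we assume $h_i=0$ and $\sup_i\sum_j|b_{ij}|<\infty$. Then $|W(q)|\le\mathrm{const}\sum_iq_i^4$, and $W$ is a continuous quartic form on $\ell^2$.

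**Lemma 3.** *Let $3\le N\le\infty$ and let the graph of (8) be connected. Suppose that $A\ne0$ satisfies (2) and that $Aq\cdot\nabla W(q)=0$ for all $q$. Then the masses are equal, $h_i=0$ for all $i$, and the particles can be numbered so that $A$ is a multiple of $A_N$ and $W=\beta W_N$ with $\beta\neq0$.*

The proof has three steps:

1. The equations for three particles force $\Gamma$ to be complete.
2. The equations for four particles force the entries of $A$ to obey the addition law of the cotangent.
3. The remaining equations force the arguments of the cotangent to be equally spaced.

Lemma 3 leads to the following two classification theorems.

**Theorem 4.** *Let $3\le N<\infty$ and let the graph of (6) be connected. The lattice is symmetric if and only if the masses are equal and, after a renumbering of the particles,*
$$
\Phi(q)=\beta W_N(y)+\tfrac12\,y\cdot Ky+f\cdot y+\mathrm{const},\qquad y=q-\xi, \tag{9}
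$$
*where $\beta\ne0$, $\xi\in\mathbb R^N$, $K$ is a symmetric matrix commuting with $A_N$, and $A_Nf=0$. In that case every $V_{ij}$ is a polynomial of degree four, every $V_i$ is a polynomial of degree at most two, and $A$ is a multiple of $A_N$.*

The conditions on $K$ and $f$ can be read off from the spectrum of $A_N$:

- For odd $N$ the eigenvalues are simple. Thus $K$ is circulant and $f$ is a multiple of $\mathbf 1$.
- For even $N$ the only multiple eigenvalue is $0$, with eigenvectors $\mathbf 1$ and $\mathbf s=((-1)^n)_n$. Thus $K$ is a circulant matrix plus a multiple of $\mathbf 1\mathbf s^T+\mathbf s\mathbf 1^T$, and $f\in\operatorname{span}(\mathbf 1,\mathbf s)$.

After the substitution $q_n\to(-1)^nq_n$, the new cubic-quartic model of [7] is an instance of (9) with $\xi$ proportional to $\mathbf s$.

**Theorem 5.** *Let $N=\infty$ and $\Phi(q)=\frac12q\cdot Kq+W(q)$, where $K$ is symmetric and $W$ is as in (8) with connected graph. The lattice is symmetric if and only if the particles can be numbered by $\mathbb Z$ so that $W=\beta W_\infty$ and $K_{ij}$ depends only on $i-j$.*

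The last theorem concerns the infinite PISL,
$$
\ddot q_n=-\mu_0q_n+\mu_1(q_{n+1}-2q_n+q_{n-1})+\beta\sum_{r\ne0}\frac{(q_{n+r}-q_n)^3}{r^2},\qquad n\in\mathbb Z, \tag{10}
$$
with $\mu_0,\mu_1\ge0$ and $\beta>0$. Put $\Omega(k)=\sqrt{\mu_0+4\mu_1\cos^2(k/2)}$.

**Theorem 6.** *Let $v\in\mathbb R$, and let $T=2\pi/\omega$ with*
$$
\omega>\omega_*(v):=\max_{|k|\le\pi}\bigl(\Omega(k)+|vk|\bigr). \tag{11}
$$
*Then (10) has a nonzero solution $q(t)=e^{-vtA_\infty}u(t)$ with $u\in C^2(\mathbb R;\ell^2)$ and $u(t+T/2)=-u(t)$. It has finite energy and satisfies*
$$
\lim_{R\to\infty}\ \sup_{t\in\mathbb R}\sum_{|n-vt|>R}\bigl(q_n(t)^2+\dot q_n(t)^2\bigr)=0. \tag{12}
$$
*If $vT=r/s$ with integers $r,s$, then $q_n(t+sT)=(-1)^rq_{n-r}(t)$.*

The last property is the type of shift periodicity used to compute traveling DBs in [4].

## 4. Existence of traveling DB

This section uses only Proposition 2.

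*Proof of Theorem 6.* Write (10) as $\ddot q+Kq+\beta\nabla W_\infty(q)=0$. The operator $K$ multiplies the mode $(-1)^n\exp(\mathrm ikn)$ by $\Omega(k)^2$. The orthogonal maps $e^{\lambda A_\infty}$ commute with $K$ and, by Proposition 2, with $\nabla W_\infty$. Hence it suffices to solve
$$
(\partial_t-vA_\infty)^2u+Ku+\beta\nabla W_\infty(u)=0. \tag{13}
$$

On the space $\mathcal E=\{u\in H^1_{\rm loc}(\mathbb R;\ell^2):u(t+T/2)=-u(t)\}$ define
$$
Q(u)=\int_0^T\bigl(\|\dot u-vA_\infty u\|^2-u\cdot Ku\bigr)dt,\qquad J(u)=\int_0^TW_\infty(u)\,dt.
$$
Only harmonics $\exp(\mathrm il\omega t)$ with odd $l$ occur, and the symbol of $Q$ is $(l\omega-vk)^2-\Omega(k)^2$. By (11),
$$
|l\omega-vk|-\Omega(k)\ge|l|\omega-\omega_*\ge|l|(\omega-\omega_*).
$$
The symbol thus lies between two positive multiples of $l^2$. Therefore $Q^{1/2}$ is a Hilbert norm on $\mathcal E$ equivalent to the norm of $H^1(0,T;\ell^2)$. Moreover,
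$$
J(u)\le C_1Q(u)\sup_{n,t}|u_n(t)|^2\le C_2Q(u)^2. \tag{14}
$$
It follows that $\sigma=\sup\{J(u):Q(u)=1\}$ is finite and positive.

Take a maximizing sequence $u^\nu$. Both $Q$ and $J$ are invariant under lattice shifts. By (14), we may shift each $u^\nu$ so that $\sup_t|u^\nu_0(t)|$ stays bounded away from zero. A subsequence converges weakly to some $u\in\mathcal E$. Each component converges uniformly, since $H^1(0,T)$ embeds compactly in $C[0,T]$. Hence $x:=Q(u)\in(0,1]$, and $Q(u^\nu-u)\to1-x$.

The Brezis–Lieb lemma [15] states that if $g_\nu$ is bounded in $L^4$ of a measure space and $g_\nu\to g$ almost everywhere, then $\|g_\nu\|_4^4-\|g_\nu-g\|_4^4\to\|g\|_4^4$. We apply it to $u^\nu_i(t)-u^\nu_j(t)$, with the measure $w_{ij}\,dt$ on pairs and times. This gives
$$
\sigma=J(u)+\lim_\nu J(u^\nu-u)\le J(u)+\sigma(1-x)^2\le\sigma\bigl[x^2+(1-x)^2\bigr].
$$
Since $0<x\le1$, we conclude that $x=1$ and $J(u)=\sigma$.

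The maximizer satisfies
$$
\int_0^T\nabla W_\infty(u)\cdot\varphi\,dt=4\sigma Q(u,\varphi)\qquad\text{for all }\varphi\in\mathcal E,
$$
where $Q(\cdot,\cdot)$ is the bilinear form of $Q$. Replace $u$ by $(4\beta\sigma)^{-1/2}u$. Then (13) holds when tested against $\mathcal E$. All terms of (13) change sign under $t\to t+T/2$, so (13) holds in the sense of distributions. The equation gives first $u\in H^2_{\rm loc}$ and then $u\in C^2$.

By (5), the pair $(q(t),\dot q(t))$ agrees, up to a sign and a shift by $\lfloor vt\rfloor$ sites, with an element of
$$
\bigl\{\bigl(e^{-\lambda A_\infty}u(\tau),\ e^{-\lambda A_\infty}(\dot u-vA_\infty u)(\tau)\bigr):0\le\lambda\le1,\ 0\le\tau\le T\bigr\}.
$$
This set is compact in $\ell^2\times\ell^2$, so its elements have uniformly small tails. This proves (12). The last assertion follows from (5) and $u(t+sT)=u(t)$. ∎

## 5. Lattices without the symmetry

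**Corollary 7.** *A lattice satisfying the hypotheses of Theorem 4 or Theorem 5 is not symmetric in any of the following cases:*

1. *Some pair of particles is not an edge of $\Gamma$.*
2. *Two masses differ, some on-site potential is anharmonic, or some pair potential is not a quartic polynomial.*
3. *$\Lambda=\mathbb Z^d$ or $(\mathbb Z/L\mathbb Z)^d$, with $d\ge2$ and $L\ge3$, and the pair potentials are translation invariant.*

*Proof.* The first two cases are immediate from the theorems. In a symmetric lattice, the pairs with the largest $|b_{ij}|$ form a single cycle or a two-sided infinite path through all particles. In the third case the translation group would act faithfully on this graph, so it would be a subgroup of a finite or infinite dihedral group. Abelian subgroups of these groups are cyclic or have order 4, and the translation group is neither. ∎

The first case includes the Fermi–Pasta–Ulam $\beta$-ring with $N\ge4$ and every proper truncation of the PISL. Thus the symmetry lost by truncation cannot be recovered by retuning the remaining couplings or deforming the generator, as long as $\Gamma$ stays connected.

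## 6. Reduction of Eq. (3) to algebraic equations

**Lemma 8.** *Let $N<\infty$, and suppose that (2), (3) and (6) hold. Then $V_{ij}$ is a polynomial of degree at most four unless $X_i\equiv X_j$. Likewise, $V_i$ is a polynomial of degree at most four unless $X_i\equiv0$.*

*Proof.* Equation (3) reads
$$
\sum_iV_i'(q_i)X_i+\sum_{i<j}V_{ij}'(q_i-q_j)(X_i-X_j)=0. \tag{15}
$$
We differentiate in the sense of distributions, noting that $\partial_jX_i=A_{ij}$ and $A_{ii}=0$. Since $X$ is affine, $\partial_i^2\partial_j^2$ annihilates every term except that of the pair $ij$. It gives
$$
V_{ij}^{(5)}(q_i-q_j)\,(X_i-X_j)=2(A_{ij}+A_{ji})\,V_{ij}^{(4)}(q_i-q_j). \tag{16}
$$

Suppose that $V_{ij}^{(5)}\ne0$. Differentiating (16) along any vector $z$ with $z_i=z_j$ gives $(Az)_i=(Az)_j$. Thus the functional $z\mapsto z_i-z_j$ is a left eigenvector of $A$ with a real eigenvalue. By (2), $A$ is similar to a real antisymmetric matrix, so this eigenvalue is zero. Rows $i$ and $j$ of $A$ therefore coincide, and in particular $A_{ij}=A_{ji}=0$. Now (16) gives $\eta_i=\eta_j$, so $X_i\equiv X_j$.

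The second sum in (15) is consequently a polynomial of degree at most four. Applying $\partial_i^4\partial_j$ to (15) gives $V_i^{(5)}A_{ij}=0$ for $j\neq i$. If $V_i^{(5)}\ne0$, then row $i$ and column $i$ of $A$ vanish. In that case every term of (15) other than $V_i'(q_i)\eta_i$ has degree at most three in $q_i$. Hence $\eta_i=0$ and $X_i\equiv0$. ∎

**Lemma 9.** *Let $A$ satisfy (2) and let $W$ be given by (8). Then $Aq\cdot\nabla W\equiv0$ if and only if, for all distinct $i,j,k$,*
$$
b_{ij}(A_{ik}-A_{jk})+b_{ik}(A_{ij}-A_{kj})=0, \tag{17}
$$
$$
b_{ij}(A_{ij}+A_{ji})=0, \tag{18}
$$
$$
\sum_{l\in\Lambda}b_{ij}(A_{il}-A_{jl})=h_iA_{ij}, \tag{19}
$$
$$
\sum_{l\ne i}b_{il}A_{li}=0. \tag{20}
$$

*Proof.* We have
$$
Aq\cdot\nabla W=\sum_{i<j}b_{ij}(q_i-q_j)^3\sum_l(A_{il}-A_{jl})q_l+\sum_ih_iq_i^3\sum_lA_{il}q_l.
$$
By continuity it suffices to consider finitely supported $q$, and hence to compare coefficients. No monomial contains four distinct variables. The coefficients of $q_i^2q_jq_k$, $q_i^2q_j^2$ and $q_i^4$ are the left sides of (17), (18) and (20), multiplied by $-3$, $-3$ and $-1$, respectively. The coefficient of $q_i^3q_j$ is
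$$
b_{ij}(A_{ij}+3A_{ji})+\sum_{l\ne i,j}b_{il}(A_{ij}-A_{lj})+h_iA_{ij},
$$
where the series converges absolutely. By (17), its $l$th term equals $-b_{ij}(A_{il}-A_{jl})$. The coefficient is therefore
$$
2b_{ij}(A_{ij}+A_{ji})-\sum_{l\in\Lambda}b_{ij}(A_{il}-A_{jl})+h_iA_{ij}.
$$
Given (18), it vanishes exactly when (19) holds. ∎

From here to the end of section 8 we assume the hypotheses of Lemma 3.

**Lemma 10.** *For every edge $ij$,*
$$
\sum_{l\in\Lambda}(A_{il}-A_{jl})=0. \tag{21}
$$
*If $N<\infty$, then moreover $A\mathbf 1=0$ and $h_iA_{ij}=0$ for all $i,j$.*

*Proof.* For $N=\infty$ this is (19). For $N<\infty$ put $\rho=A\mathbf 1$. Equations (19), (18) and (20) give
$$
\sum_{j\ne i}b_{ij}^2(\rho_i-\rho_j)=h_i\sum_{j\ne i}b_{ij}A_{ij}=0.
$$
So if $\rho$ attains its maximum at $i$, it attains it at every neighbor of $i$. As $\Gamma$ is connected, $\rho$ is constant. By (2) we have $\sum_im_i\rho_i=0$, so $\rho=0$. Then (19) gives $h_iA_{ij}=0$. ∎

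## 7. Equations for three particles

Write $A_{ij}=m_ja_{ij}$, so that $a_{ij}=-a_{ji}$. For distinct $i,j,k$ put
$$
t_{ijk}=\frac{b_{ij}}{m_im_j}\,(a_{jk}+a_{ki}). \tag{22}
$$
By definition $t_{jik}=-t_{ijk}$, and (17) says that $t_{ikj}=-t_{ijk}$. Thus **$t_{ijk}$ is totally antisymmetric**.

**Lemma 11.** *The graph $\Gamma$ is complete.*

*Proof.* If $ij$ is not an edge, then $t_{kij}=t_{ijk}=0$. Hence
$$
a_{ij}=a_{kj}\quad\text{whenever $ik$ is an edge and $ij$ is not.} \tag{23}
$$
Call a set of pairwise adjacent vertices a clique. If $C$ is a maximal clique and $l\notin C$, some vertex of $C$ is not adjacent to $l$. By (23),
$$
a_{xl}\ \text{ is independent of }x\in C. \tag{24}
$$

Suppose that $\Gamma$ is not complete, and let $C$ be any maximal clique. By connectedness there is an edge $kj$ with $k\in C$ and $j\notin C$. Let $C'$ be a maximal clique containing this edge, and put $D=C'\setminus C$. By the maximality of $C$, there is a vertex $i\in C\setminus C'$. Applying (24) first to $C$ and then to $C'$, we find
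$$
a_{xy}=a_{iy}=a_{ij}=:\alpha\qquad(x\in C,\ y\in D).
$$

We claim that $\alpha=0$. If $C$ or $D$ is infinite, this holds because the rows of $A$ lie in $\ell^2$. Otherwise let $Y=C\cup D$. For $x\in Y$ and $l\notin Y$, (24) gives $A_{xl}=A_{kl}$. Every $x\in Y\setminus\{k\}$ is adjacent to $k$, so (21) shows that $\sum_{y\in Y}m_ya_{xy}$ has the same value $\gamma$ for all $x\in Y$. Multiply by $m_x$ and sum, once over $C$ and once over $D$. By the antisymmetry of $a$,
$$
\gamma=\alpha\sum_{y\in D}m_y,\qquad\gamma=-\alpha\sum_{x\in C}m_x.
$$
This proves the claim.

In particular, $a_{xj}=0$ for all $x\in C$. For $x\in C\setminus\{k\}$ we obtain $t_{xkj}=0$, and then $t_{kjx}=0$ gives $a_{xk}=0$. For distinct $x,y\in C\setminus\{k\}$ we next obtain $t_{xyk}=0$, and then $t_{kxy}=0$ gives $a_{xy}=0$.

Thus $a$ vanishes on every maximal clique, and hence on every edge. For a pair $ij$ that is not an edge, we use (23) to move $i$ along a shortest path until it is adjacent to $j$. This gives $a_{ij}=0$ as well, contradicting $A\ne0$. ∎

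We may now put $c_{ij}=m_im_j/b_{ij}$ for $i\ne j$, and $c_{ii}=0$. Equation (22) and its cyclic permutations give
$$
a_{jk}+a_{ki}=c_{ij}t_{ijk},\qquad 2a_{ij}=(c_{ik}+c_{jk}-c_{ij})\,t_{ijk}. \tag{25}
$$

**Lemma 12.** *No $t_{ijk}$ vanishes, and all masses are equal.*

*Proof.* Suppose that $t_{123}=0$ for three particles labeled $1,2,3$. By (25), $a_{12}=a_{23}=a_{31}=0$. For any other particle $l$, the identity $t_{l12}+t_{l21}=0$ becomes
$$
c_{1l}a_{1l}+c_{2l}a_{2l}=0.
$$
The same relation holds for the pairs $23$ and $31$, so $a_{1l}=0$. Thus row 1 of $a$ vanishes. Then (22) gives $t_{ij1}=0$ for all distinct $i,j\neq1$, and (25) gives $a_{ij}=0$. This contradicts $A\ne0$.

By (25), at most one of $a_{ij},a_{jk},a_{ki}$ can now vanish. Equation (18) reads $a_{ij}(m_j-m_i)=0$, so $m_i=m_j=m_k$ in every triple. ∎

## 8. Equations for four particles

Put $E_{ijk}=a_{ij}a_{jk}+a_{jk}a_{ki}+a_{ki}a_{ij}$, which is symmetric in its indices. By (25),
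$$
a_{ij}^2+E_{ijk}=(a_{ij}+a_{jk})(a_{ki}+a_{ij})=t_{ijk}^2\,c_{ik}c_{jk}. \tag{26}
$$

**Lemma 13.** *The number $E_{ijk}$ has the same value $E$ for all triples. Moreover, $b_{ij}=\beta(a_{ij}^2+E)$ for a constant $\beta\ne0$.*

*Proof.* The first assertion is trivial for $N=3$. Otherwise take four particles, label them $1,\dots,4$, and let all sums run over these labels. For a permutation $(i,j,k,l)$ with sign $\varepsilon_{ijkl}$, define
$$
s_l=\varepsilon_{ijkl}/t_{ijk}\ne0.
$$
This depends only on $l$, because $t$ is antisymmetric. Put $S=\sum_ns_n$ and $F_i=\sum_nc_{in}s_n$.

By (25), $c_{ik}+c_{jk}-c_{ij}=2\varepsilon_{ijkl}a_{ij}s_l$. Interchanging $k$ and $l$ reverses the sign $\varepsilon_{ijkl}$, so
$$
s_k(c_{ik}+c_{jk}-c_{ij})+s_l(c_{il}+c_{jl}-c_{ij})=0.
$$
The expression $c_{in}+c_{jn}-c_{ij}$ vanishes for $n=i$ and $n=j$. Hence
$$
F_i+F_j=Sc_{ij}\qquad(i\ne j). \tag{27}
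$$
Multiplying (27) by $s_j$ and summing over $j\ne i$ gives $2s_iF_i=\sum_ns_nF_n$. Summing this over the four values of $i$ shows that $\sum_ns_nF_n=0$. Thus every $F_i$ is zero, and (27) gives $S=0$.

Consider the symmetric $3\times3$ matrix
$$
G_{ij}=\tfrac12(c_{i4}+c_{j4}-c_{ij}),\qquad1\le i,j\le3.
$$
It satisfies $\sum_{j=1}^3G_{ij}s_j=\frac12(c_{i4}S+F_4-F_i)=0$. Its adjugate therefore has entries $\kappa s_is_j$ for some real $\kappa$, where $\kappa=0$ if the rank of $G$ is less than two. For $\{i,j,l\}=\{1,2,3\}$, equations (25) and (26) give
$$
E_{ij4}=t_{ij4}^2\,(G_{ii}G_{jj}-G_{ij}^2)=t_{ij4}^2\,\kappa s_l^2=\kappa.
$$
The labeling was arbitrary, so $E_{ijk}$ agrees on any two triples that share two particles. Hence it is constant.

Finally, (26) gives $c_{ij}(a_{ij}^2+E)=t_{ijk}^2c_{ij}c_{jk}c_{ki}$. The right side is nonzero and symmetric in $i,j,k$, so the left side is the same nonzero number for all pairs. Since the masses are equal, this is the second assertion. ∎

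**Proposition 14.** *If $N<\infty$, the particles can be numbered so that $A$ is a multiple of $A_N$ and $b_{ij}$ is a constant multiple of $w_{ij}$.*

*Proof.* By Lemmas 10 and 12, the row and column sums of $a$ vanish. Summing $a_{ij}a_{jk}$ over ordered triples of distinct indices, we obtain
$$
\tfrac13N(N-1)(N-2)E=\sum_{i,j}a_{ij}^2>0.
$$
We may therefore rescale $A$ so that $E=1$.

Put $\theta_N=0$, and for $j<N$ define $\theta_j\in(0,\pi)$ by $\cot\theta_j=a_{jN}$. These angles are distinct, because $a_{jN}-a_{iN}=c_{ij}t_{ijN}\ne0$. The equation $E_{ijN}=1$ gives
$$
a_{ij}=\frac{1+\cot\theta_i\cot\theta_j}{\cot\theta_j-\cot\theta_i}=\cot(\theta_i-\theta_j).
$$
Thus $a_{ij}=\cot(\theta_i-\theta_j)$ for all $i\neq j$, and Lemma 13 gives $b_{ij}=\beta/\sin^2(\theta_i-\theta_j)$.

Renumber the particles so that $\theta_1<\dots<\theta_N$, and set $\theta_{j+N}=\theta_j+\pi$. The vanishing of the row sums reads
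$$
\sum_{r=1}^{N-1}\cot(\theta_{i+r}-\theta_i)=0. \tag{28}
$$
Choose $i$ to maximize the periodic sequence $\theta_i-\pi i/N$. Then $0<\theta_{i+r}-\theta_i\le\pi r/N$, so the $r$th term of (28) is at least $\cot(\pi r/N)$. These lower bounds also sum to zero. Equality must therefore hold in every term, which means that $\theta_{i+r}-\theta_i=\pi r/N$. ∎

**Proposition 15.** *If $N=\infty$, the particles can be numbered by $\mathbb Z$ so that $A$ is a multiple of $A_\infty$ and $b_{ij}$ is a constant multiple of $w_{ij}$.*

*Proof.* The rows of $a=A$ lie in $\ell^2$. Letting $k$ leave every finite set in $E_{ijk}=E$, we find $E=0$. By Lemma 13, $b_{ij}=\beta a_{ij}^2$, so $a_{ij}\neq0$ for $i\ne j$. Dividing $E_{ijk}=0$ by $a_{ij}a_{jk}a_{ki}$ gives
$$
a_{ij}^{-1}+a_{jk}^{-1}+a_{ki}^{-1}=0.
$$
Hence $a_{ij}=1/(x_i-x_j)$ for real numbers $x_i$, and $|x_i-x_j|\ge1/\|A\|$. By (21) and Lemma A.1 in the appendix, the $x_i$ form a two-sided arithmetic progression. Numbering them in increasing order proves the assertion. ∎

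## 9. Proof of main results

*Proof of Proposition 2.* We check (17)–(20) for $A=A_N$, $b=w$ and $h=0$. Let $d_{ij}=\sin(\pi(i-j)/N)$ for finite $N$, and $d_{ij}=i-j$ for $N=\infty$. In both cases,
$$
w_{ij}(A_{ik}-A_{jk})=\frac1{d_{ij}d_{jk}d_{ki}}. \tag{29}
$$
The right side changes sign when $j$ and $k$ are interchanged, which is (17). Equation (18) holds because $A_N$ is antisymmetric. Equation (19) holds for finite $N$ because the row sums vanish, and for $N=\infty$ because the series telescopes. Equation (20) holds because $w_{il}A_{li}$ is an odd function of $l-i$, taken modulo $N$ when $N$ is finite. Lemma 9 now gives $A_Nq\cdot\nabla W_N=0$. ∎

For $A=A_N$, equations (17) and (29) also give $b_{ij}/w_{ij}=b_{ik}/w_{ik}$ directly. This extends the uniqueness statement of [4] to every $N\geq3$, with no assumption on $\Gamma$.

*Proof of Lemma 3.* The masses are equal by Lemma 12, and Propositions 14 and 15 determine $A$ and $b$. For finite $N\ge3$, no row of $A_N$ vanishes, so Lemma 10 gives $h=0$. ∎

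*Proof of Theorem 4.* By Proposition 2, a lattice with equal masses and potential (9) satisfies (3) with $X=A_N(q-\xi)$.

Conversely, suppose that the lattice is symmetric. Replace $V_{ij}(x)$ by $x^4$ whenever it is not a polynomial of degree at most four, and replace $V_i$ by $0$ whenever it is not such a polynomial. By Lemma 8, this changes neither the identity (15) nor the graph $\Gamma$. The quartic part of the new potential has the form (8), and the terms of degree four in (15) show that Lemma 3 applies.

So the masses are equal and, after renumbering and rescaling $X$, we have $A=A_N$. The rows of $A_N$ are nonzero and pairwise distinct, since the largest entry $\cot(\pi/N)>0$ occurs once in each row and in a different column for each row. By Lemma 8, no replacement was in fact made. Thus
$$
\Phi=\beta W_N(q)+\frac13\sum_{i<j}g_{ij}(q_i-q_j)^3+\frac13\sum_i\gamma_iq_i^3+(\text{terms of degree}\le2),
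$$
where we set $g_{ji}=-g_{ij}$.

The coefficient of $q_iq_jq_k$ in (15) is $-2$ times the cyclic sum of $g_{ij}(A_{ik}-A_{jk})$. By (29), its vanishing means that
$$
\frac{g_{ij}}{w_{ij}}+\frac{g_{jk}}{w_{jk}}+\frac{g_{ki}}{w_{ki}}=0.
$$
Hence $g_{ij}=-3\beta w_{ij}(\xi_i-\xi_j)$ for some $\xi\in\mathbb R^N$. In the variable $y=q-\xi$ we then have
$$
\Phi=\beta W_N(y)+\frac13\sum_i\gamma_iy_i^3+\frac12y\cdot Ky+f\cdot y+\mathrm{const},\qquad X=A_Ny+\zeta,
$$
for a symmetric matrix $K$ and vectors $f,\zeta$.

The terms of degree three in (3) are
$$
\beta\sum_{i<j}w_{ij}(\zeta_i-\zeta_j)(y_i-y_j)^3+\sum_i\gamma_iy_i^2(A_Ny)_i=0.
$$
The coefficient of $y_i^3$ gives $\sum_{j\neq i}w_{ij}(\zeta_i-\zeta_j)=0$. Choosing $i$ with $\zeta_i$ maximal shows that $\zeta$ is a multiple of $\mathbf 1$. The coefficient of $y_i^2y_j$ then gives $\gamma_i(A_N)_{ij}=0$, so $\gamma_i=0$.

The terms of degree two now give $A_Ny\cdot Ky=0$, that is, $KA_N=A_NK$. The terms of degree one give $A_Nf=K\zeta$. Therefore $A_N^2f=KA_N\zeta=0$, and the antisymmetry of $A_N$ gives $A_Nf=0$. This proves (9), together with the assertions on $V_{ij}$, $V_i$ and $A$. ∎

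*Proof of Theorem 5.* If the lattice is symmetric, the parts of (3) of degrees four and two give $Aq\cdot\nabla W=0$ and $KA=AK$. By Lemma 3 we may assume $A=A_\infty$ and $W=\beta W_\infty$. Then $K$ commutes with $e^{A_\infty}$, and hence with the lattice shift by (5).

Conversely, a bounded shift-invariant $K$ is a Fourier multiplier, so it commutes with $A_\infty$. Proposition 2 then gives (3) with $X=A_\infty q$. ∎

## Appendix A. Equal spacing in the infinite lattice

**Lemma A.1.** *Let $\{x_i\}$ be an infinite set of real numbers with $|x_i-x_j|\ge\delta>0$ for $i\ne j$. Put $a_{ij}=1/(x_i-x_j)$ and $a_{ii}=0$. If $\sum_l(a_{il}-a_{jl})=0$ for all $i,j$, then $\{x_i\}$ is a two-sided arithmetic progression.*

*Proof.* Translate the set so that no $x_l$ is zero. By the separation, the series
$$
\sum_l\Bigl(\frac1{z-x_l}+\frac1{x_l}\Bigr)
$$
defines a meromorphic function whose poles are exactly the $x_l$. The constant term of its Laurent expansion at $x_i$ is $\sum_l(a_{il}+1/x_l)$, which by hypothesis does not depend on $i$. Subtract this constant and call the resulting function $g$. At every pole,
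$$
g(z)=\frac1{z-x_i}+O(z-x_i),
$$
so $g'+g^2$ is entire.

Let $z$ have distance at least $\delta/3$ from all poles. The separation gives $|g'(z)|\le\mathrm{const}$. In the series for $g$, the terms with $|x_l|\le2|z|$ contribute $O(\log(2+|z|))$. The other terms contribute at most $2|z|\sum_{|x_l|>2|z|}x_l^{-2}=O(1)$. Thus
$$
g'+g^2=O\bigl(\log^2(2+|z|)\bigr).
$$
The maximum principle extends this bound to the disjoint discs of radius $\delta/3$ around the poles. By Cauchy's estimates, $g'+g^2$ is a constant, which we write as $-\nu^2$.

The function $\psi=1/g$ solves $\psi'=1+\nu^2\psi^2$ with $\psi(x_i)=0$. Hence $g(z)=\nu\cot\bigl(\nu(z-x_i)\bigr)$, or $g(z)=1/(z-x_i)$ if $\nu=0$. Since $g$ has more than one real pole, $\nu$ is real and nonzero. The set of poles is therefore $x_i+(\pi/\nu)\mathbb Z$. ∎
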